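# Computer simulation of fluid phase transitions in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multicanonical simulations of fluid phase coexistence retain a slowing down that is exponential in the interfacial area. We describe an alternative in which the ordinary grand canonical algorithm is run between two complementary walls in a very weak gravitational field. For three families of continuum fluids, including mixtures in which one or both species have hard cores, we prove that the relaxation time in a box of side $L$ is $O(L^2)$ sweeps. The bound is uniform across first-order transitions and assumes nothing about the phases. It follows that the bulk coexistence chemical potential can be located to accuracy $\varepsilon$ in a number of moves polynomial in $1/\varepsilon$.

## I. INTRODUCTION

A simulation that is to predict the phase diagram of a fluid must be large enough to represent bulk matter, and long enough to reach equilibrium. At a first-order transition these requirements conflict. One phase can replace another only by creating an interface, and the time this takes grows exponentially with the area of the interface.

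A standard remedy is set out by Wilding [1]. Grand canonical sampling is given a multicanonical bias [2] that flattens the particle number distribution, and histogram reweighting carries the bias along the phase boundary. This works very well at moderate sizes, but hysteresis returns in larger systems. The minority phase must change from a droplet to a cylinder and then to a slab, and the particle number does not resolve these changes [3,4]. Droplet theory and numerical evidence indicate a residual time $\exp(cL^{d-1})$ in $d$ dimensions [3]. Wilding later introduced biases based on droplet shape and on a subvolume density. He found that they lower the barriers without eliminating them, and left their removal as an open problem [5].

Published polynomial-time guarantees do not fill this gap. For continuum fluids with repulsive cores, the strongest apply in the one-phase region [6,7]. Those that reach phase coexistence concern lattice models, and rely on special properties of the Ising model [8] or on convergent contour expansions [9].

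In this article we prove that the barrier can be removed for three families of off-lattice fluids. The first consists of attractive fluids with saturating interactions, and serves as a stepping stone. The other two are hard-core mixtures, whose dynamics lacks the monotonicity that makes attractive systems tractable. We know of no earlier polynomial bound for such mixtures at a first-order transition. The Lennard-Jones fluid of Ref. [1] is not covered, and we report no simulations.

Several ingredients are familiar. Competing walls [10] and pinning fields [11] have been used to hold an interface in place, and sedimentation profiles to measure equations of state [12]. Our force balances are relatives of the classical translational sum rules [13]. Comparison with a displaced equilibrium profile is standard in the theory of travelling fronts [14]. Here these ideas are turned into bounds on the time that a hard-core fluid takes to equilibrate.

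## II. HYSTERESIS, WALLS AND GRAVITY

Imagine a vessel whose floor is wetted by the liquid and whose lid is wetted by the vapour. An interface is always present, so a change of phase requires only that it move. In the continuum there is no lattice to pin it, since translating all the particles together costs no interaction energy. Weak gravity then pulls the interface towards a definite height. We shall make this picture rigorous without ever having to define the interface.

### A. The algorithm

We take $d\ge2$ and measure energies in units of $k_BT$. Let $x_1$ denote height, let $L$ be an integer, and set

$$
\Lambda_A=[-L,L]\times[0,L]^{d-1},\qquad \Lambda_B=[0,2L]\times[0,L]^{d-1},\qquad g=L^{-2}.
$$

The two regions overlap in a cube of volume $V=L^d$. Particles of species A occupy $\Lambda_A$ with local activity $ze^{-gx_1}$. The activity $z=e^\mu$ is the parameter to be tuned, and is at most some fixed $z_*$. Species B, if present, occupies $\Lambda_B$. We denote the two configurations by $\xi$ and $\eta$.

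The dynamics is ordinary insertion and deletion in continuous time [15]. Each particle is deleted at rate one. Insertions at $x$ occur at a rate $c(x)$, equal to the local activity times the Boltzmann factor of the insertion energy. A unit of time, or *sweep*, comprises $O(V)$ attempted moves on average. Detailed balance takes the form [16]

$$
\Big\langle\int c(x)\,\Psi(x,\xi)\,dx\Big\rangle=\Big\langle\sum_{x\in\xi}\Psi(x,\xi\setminus x)\Big\rangle .\tag{2.1}
$$

Let $D_xF$ be the change in an observable $F$ when a particle is added at $x$. We call $F$ *increasing* if $D_xF\ge0$, and define

$$
\mathcal E(F)=\Big\langle\int c(x)\,D_xF\,dx\Big\rangle,\qquad
\mathcal D(F)=\Big\langle\int c(x)\,(D_xF)^2\,dx\Big\rangle,
$$

with a sum over species understood. The relaxation time $\tau$ is the least constant for which $\operatorname{Var}F\le\tau\,\mathcal D(F)$ for all $F$. It bounds every equilibrium correlation time.

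All insertion energies below are non-negative. Each species is therefore stochastically dominated by an ideal gas of the same activity [17]. Hence changing an activity profile from $\zeta$ to $\zeta'$ changes the partition function by

$$
|\ln Z(\zeta)-\ln Z(\zeta')|\le\int|\zeta-\zeta'|.\tag{2.2}
$$

For a function $u$ of position we write $u_x(r)=u(r-x)$. The letter $C$ denotes constants depending only on the fluid, on $z_*$ and on $d$.

### B. The fluids

**Family I: attractive fluids.** Only species A is present. Let $H_Q(\xi)$ be the energy when the interaction is switched on in a bounded region $Q$, with $H_\emptyset=0$ and $H_Q(\emptyset)=0$. Write $e_Q(x,\xi)=D_xH_Q(\xi)$. We require that:

1. $H_Q(\xi)$ is unchanged when $Q$ and $\xi$ are translated together;
2. $e_Q(x,\xi)$ does not increase when particles are added to $\xi$;
3. $0\le e_{Q'}(x,\xi)-e_Q(x,\xi)\le\int_{Q'\setminus Q}\omega_x$ for $Q\subset Q'$, where $\omega(r)=\omega_0e^{-\gamma|r|}$;
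4. $|e_Q(x,\xi)-e_Q(x',\xi)|\le K|x-x'|$.

We refer to these as (I1)–(I4). The simulation uses $Q=\Lambda_B$. An example is

$$
H_Q(\xi)=\int_Q\Phi\Big(\sum_{x\in\xi}\phi(r-x)\Big)\,dr .
$$

Here $\phi\ge0$ is bounded, compactly supported and of bounded variation, while $\Phi$ is concave, non-decreasing and Lipschitz, with $\Phi(0)=0$. This includes the penetrable-sphere fluid [18] and its asymmetric relatives. The temperature is unrestricted.

**Family II: colloid–polymer mixtures.** Species A has no self-interaction. Species B has uniform activity $z_B$ and a pair potential $v\ge0$, possibly with a hard core. Put $h=1-e^{-v}$. Unlike particles repel through a continuous potential $u$ with integrable gradient, such that $0<u(r)\le u_0e^{-\gamma|r|}$ and

$$
z_B\,(h*u)\le\alpha u\qquad\text{for some }\alpha<1.\tag{2.3}
$$

For hard spheres of diameter $\sigma$ and excluded volume $b$, with $u=u_0e^{-\gamma|r|}$, it suffices that $z_Bb\,e^{\gamma\sigma}<1$. Both the strength $u_0$ and the polymer activity $z$ are unrestricted.

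**Family III: mixtures of hard spheres.** Like particles of either species are hard spheres of diameter $\sigma$ and excluded volume $b$. The potential $u$ between unlike particles is given by

$$
f(r)\equiv1-e^{-u(r)}=\min\{1,f_0e^{-\gamma|r|}\},\qquad f_0>0 .
$$

Species B has local activity $z_Be^{gx_1}$. We require, for some $\bar z>\max(z_*,z_B)$, that

$$
\bar zb\,\exp\big[(1+\Gamma)\bar zb+\kappa\sigma\big]\le\tfrac12,\qquad
\Gamma=2\exp\Big(\bar z\int f\Big),\quad\kappa=\gamma\Gamma .\tag{2.4}
$$

For any $f$ and any bounded range of activities, this holds for all sufficiently small $\sigma>0$, independently of $L$. Section IV C confirms that it is compatible with a first-order transition.

**Theorem 1.** *For any fluid in these families, all sufficiently large $L$ and all $z\le z_*$,*

$$
\tau\le CL^2 .
$$

*A run started from the empty box is within total variation distance $\delta$ of equilibrium after $CL^2\ln(L/\delta)$ sweeps in family I, and after $CL^2[L^d+\ln(1/\delta)]$ sweeps in families II and III.*

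## III. REMOVING THE BARRIER

### A. Attractive fluids

Condition (I2) has two standard consequences. Two runs with nested initial configurations and ordered activities can be coupled so that they remain nested [15]. Also, square-integrable increasing observables have non-negative equilibrium covariance (the FKG inequality [17]). Let $N$ be the particle number, and put

$$
\lambda=\frac{g}{2(K+g)} .
$$

#### 1. Force balance

**Lemma 1.** *For large $L$ and $z\le z_*$, every increasing $F$ growing at most linearly in $N$ satisfies*

$$
\lambda\operatorname{Cov}(N,F)\le\mathcal E(F).\tag{3.1}
$$

*Proof.* By truncation we may take $F$ bounded. The downward force on an inserted particle is $\varphi=-\partial_1\ln c(x)$, and $|\varphi|\le K+g$.

Let $B_+$ and $B_-$ be the integrals of $c$ over the lid and the floor of $\Lambda_A$, so that $\int c\,\varphi\,dx=B_--B_+$. Applying (2.1) with $\Psi=\varphi\,F(\xi\cup x)$ gives

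$$
\Big\langle\int c\,\varphi\,D_xF\,dx\Big\rangle=\langle FG\rangle,\qquad G=gN+W+B_+-B_-,\tag{3.2}
$$

where $W=\sum_i\partial H_Q/\partial x_{i,1}$. Taking $F=1$ shows that $\langle G\rangle=0$. Hence

$$
\operatorname{Cov}(F,G)\le(K+g)\,\mathcal E(F).
$$

We now examine the terms of $G$. By (I2), $B_+$ is increasing. By (I3), insertion energies at the floor are exponentially small in $L$. Thus $gN/4-B_-$ is increasing for large $L$.

Let $Q_s$ be $Q$ lowered by $s$. By (I1), (I4) and Rademacher's theorem, $W$ is almost everywhere the limit of $W_s=(H_{Q_s}-H_Q)/s$ as $s\downarrow0$, and $|W_s|\le KN$. Condition (I3) gives

$$
D_xW_s\ge-\frac1s\int_{Q\setminus Q_s}\omega_x\ge-\frac g4 ,
$$

because $Q\setminus Q_s$ is a layer of thickness $s$ at distance $L-s$ from $\Lambda_A$. Thus $W_s+gN/4$ is increasing.

The FKG inequality and dominated convergence now give $\operatorname{Cov}(F,G)\ge\frac g2\operatorname{Cov}(F,N)$. ∎

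#### 2. Absence of hysteresis

Let $\pi_z$ be the equilibrium distribution, with $\pi_0$ the empty box. We write $\nu\preceq\nu'$ if every bounded increasing observable has at least as large a mean under $\nu'$ as under $\nu$.

**Theorem 2.** *Start a fluid of family I in $\pi_{y_0}$, and drive it with a continuous non-decreasing activity $z(t)\in(0,z_*]$, where $z(0)\ge y_0$. Let*

$$
\dot y=\lambda\,(z-y),\qquad y(0)=y_0 .
$$

*For large $L$, the distribution $\nu_t$ at time $t$ satisfies*

$$
\pi_{y(t)}\preceq\nu_t\preceq\pi_{z(t)} .\tag{3.3}
$$

*For a non-increasing schedule with $z(0)\le y_0\le z_*$, both inequalities are reversed.*

*Proof.* The upper bound follows by coupling with a stationary run at the constant activity $z(t)$.

For the lower bound, let $F$ be bounded and increasing, and let $F_s(\xi)$ be its expectation at time $t$ given configuration $\xi$ at time $s$. Then $F_s$ is increasing, and $\partial_sF_s=-\mathcal L_{z(s)}F_s$, where $\mathcal L_z$ is the generator. Insertion rates are proportional to the activity, so

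$$
\langle\mathcal L_zF_s\rangle_y=(z/y-1)\,\mathcal E_y(F_s).
$$

Since $y\le z$, Lemma 1 gives

$$
\frac d{ds}\langle F_s\rangle_{y(s)}=\Big(\frac zy-1\Big)\big[\lambda\operatorname{Cov}_y(N,F_s)-\mathcal E_y(F_s)\big]\le0 .
$$

Integrating from $0$ to $t$ proves the claim, by continuity at $s=0$ if $y_0=0$. For a non-increasing schedule the factor $z/y-1$ changes sign. ∎

For example, when $\mu$ is raised at a steady rate $\dot\mu$, the fluid lags by at most $\ln(1+\dot\mu/\lambda)$ in chemical potential, whatever transitions it crosses.

#### 3. Proof of Theorem 1 for family I

Let $P_t$ be the evolution operator at fixed $z$, and put $A(t)=\operatorname{Cov}(N,P_tN)$. Lemma 1 gives $\dot A=-\mathcal E(P_tN)\le-\lambda A$.

If $|F|\le\frac12$, both $N+F$ and $N-F$ are increasing. By FKG and reversibility,

$$
0\le\operatorname{Cov}\big(N-F,P_t(N+F)\big)=A(t)-\operatorname{Cov}(F,P_tF).
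$$

Every bounded observable therefore decorrelates at rate at least $\lambda$, and the spectral theorem gives $\tau\le1/\lambda$.

Next, couple a run from the empty box inside a stationary run. The probability that they differ is at most the difference of their mean particle numbers. By Theorem 2 this is at most $\langle N\rangle_z-\langle N\rangle_y$, with $y=z(1-e^{-\lambda t})$. Taking $F=N$ in Lemma 1 gives

$$
\frac{d\langle N\rangle}{dz}=\frac{\operatorname{Var}N}{z}\le\frac{CV}{\lambda}.
$$

The total variation distance is thus at most $CV\lambda^{-1}e^{-\lambda t}$. ∎

In the other two families it will suffice to bound $\tau$. The empty box has probability at least $e^{-CV}$ by (2.2), so the distance from equilibrium at time $t$ is at most $e^{CV-t/\tau}$.

### B. The response of a repulsive gas

Hard cores destroy monotonicity, because adding one particle may exclude several others. We show that observables which are sufficiently insensitive to such rearrangements still respond monotonically to the activity.

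Consider one species with pair potential $v\ge0$, and put $h=1-e^{-v}$ and $b=\int h$. We allow all activity profiles $0\le\zeta\le\bar z$ on a fixed bounded region, where $\bar zb<1$. Denote the partition function by $\Xi(\zeta)$ and averages by $\langle\cdot\rangle_\zeta$. Set

$$
\zeta^r=\zeta(1-h_r),\qquad q_\zeta(r)=\Xi(\zeta^r)/\Xi(\zeta)\le1 .
$$

For an observable $F$ with bounded increments, define

$$
R_\zeta(r)=\frac{\delta\langle F\rangle_\zeta}{\delta\zeta(r)},\qquad S_\zeta(r)=q_\zeta(r)\,\langle D_rF\rangle_{\zeta^r}.
$$

Differentiating the grand canonical sums gives

$$
R_\zeta(r)=S_\zeta(r)-q_\zeta(r)\big[\langle F\rangle_\zeta-\langle F\rangle_{\zeta^r}\big].
$$

Interpolating linearly between $\zeta^r$ and $\zeta$ turns this into $R=S-\mathcal KR$, where

$$
(\mathcal KR)_\zeta(r)=q_\zeta(r)\int_0^1ds\int\zeta(r')\,h_r(r')\,R_{\zeta(1-sh_r)}(r')\,dr'.\tag{3.4}
$$

This recursion is akin to those used for the density of repulsive gases [19], and the following estimate to the classical alternating bounds [20].

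**Lemma 2.** *Suppose that $S\ge0$ and $\mathcal KS\le\alpha S$ for all $\zeta$ and $r$, with $\alpha<1$. Then $(1-\alpha)S\le R\le S$.*

*Proof.* Both $R$ and $S$ are bounded functions of $(\zeta,r)$. The operator $\mathcal K$ preserves positivity and has supremum norm at most $\bar zb<1$. Thus $R=\sum_{n\ge0}(-\mathcal K)^nS$. This is an alternating series with $\mathcal K^{n+1}S\le\alpha\mathcal K^nS$. ∎

We shall also use the known bound [21]

$$
\operatorname{Var}_\zeta F\le(1-\bar zb)^{-1}\mathcal D_\zeta(F).\tag{3.5}
$$

It holds for every profile by the following argument. In two coupled runs, each discrepancy dies at rate one and creates others at rate at most $\bar zb$. Correlations of bounded observables therefore decay at rate at least $1-\bar zb$, and reversibility gives (3.5).

### C. Hard cores on one species

In family II we integrate out the colloids, rather than the polymers as is customary. Given $\xi$, colloids confined to $Q$ have the activity profile

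$$
\zeta=z_B\mathbf 1_Q\exp\Big(-\sum_{x\in\xi}u_x\Big).
$$

The polymers therefore have the effective energy $H_Q(\xi)=\ln\Xi(z_B\mathbf 1_Q)-\ln\Xi(\zeta)$. We claim that this belongs to family I.

Integrating (2.3) gives $z_Bb\le\alpha$, so Sec. III B applies with $\bar z=z_B$. For the observable $U_x(\eta)=\sum_{r\in\eta}u_x(r)$ we have $S=qu_x$, and (2.3) gives $\mathcal KS\le\alpha S$. By Lemma 2,

$$
0\le\frac{\delta\langle U_x\rangle_\zeta}{\delta\zeta(r)}\le u_x(r).\tag{3.6}
$$

The effective insertion energy is

$$
e_Q(x,\xi)=\ln\Xi(\zeta)-\ln\Xi(\zeta e^{-u_x})=\int_0^1\langle U_x\rangle_{\zeta e^{-su_x}}\,ds .
$$

Adding polymers lowers $\zeta$, so (3.6) gives (I2). Enlarging $Q$ raises $\zeta$ by at most $z_B$ on the added region, so (3.6) also gives (I3). Condition (I4) follows from (2.2), with $K=z_B\int|\nabla u|$, and (I1) is evident.

It remains to pass from the effective dynamics to the actual two-species algorithm. For an observable $F(\xi,\eta)$, put $\bar F(\xi)=\langle F\rangle_\zeta$. Section III A gives

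$$
\operatorname{Var}F\le\langle\operatorname{Var}_\zeta F\rangle+\lambda^{-1}\mathcal D_{\rm eff}(\bar F).\tag{3.7}
$$

The effective insertion rate is $ze^{-gx_1}w_x$, where $w_x=\langle e^{-U_x}\rangle_\zeta\ge\exp(-z_B\int u)$. From the definition of $\bar F$,

$$
w_xD_x\bar F=\langle e^{-U_x}D_xF\rangle_\zeta+\operatorname{Cov}_\zeta(F,e^{-U_x}).
$$

By the Cauchy–Schwarz inequality,

$$
w_x(D_x\bar F)^2\le2\langle e^{-U_x}(D_xF)^2\rangle_\zeta+C\operatorname{Cov}_\zeta(F,e^{-U_x})^2.\tag{3.8}
$$

For $\psi\in L^2(\Lambda_A)$, let $Y=\int\psi(x)e^{-U_x}dx$. Adding a colloid at $r$ changes $Y$ by at most $(|\psi|*u)(r)$. Equation (3.5) and Young's inequality give $\operatorname{Var}_\zeta Y\le C\|\psi\|_2^2$. By duality,

$$
\int\operatorname{Cov}_\zeta(F,e^{-U_x})^2\,dx\le C\operatorname{Var}_\zeta F .
$$

Integrating (3.8) and using (3.5) once more, we obtain $\mathcal D_{\rm eff}(\bar F)\le C\mathcal D(F)$. Equations (3.5) and (3.7) now give $\tau\le C/\lambda$. This proves Theorem 1 for family II. ∎

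### D. Hard cores on both species

In family III, integrating out one species leaves the cores of the other, so neither marginal is attractive. We work instead with a restricted class of increasing observables that is preserved by conditional averaging.

Take $L$ large enough that all local activities are below $\bar z$. Given the particles $y$ of one species, the other is a hard-sphere gas whose profile $\zeta$ is its local activity times $\prod_y(1-f_y)$. For an observable $F$ of the latter species, put

$$
\mathcal TF=-\langle F\rangle_\zeta .
$$

This is an observable of the former species, defined on all finite configurations.

#### 1. An invariant cone

Let $\mathcal C$ consist of the one-species observables with bounded increments which satisfy, in every finite configuration,

$$
0\le D_xF(\xi\cup x')\le\Gamma\,D_xF(\xi),\qquad D_{x'}F(\xi)\le e^{\kappa|x-x'|}D_xF(\xi).\tag{3.9}
$$

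The particle number $N$ of either species belongs to $\mathcal C$.

**Lemma 3.** *If $F\in\mathcal C$, then $\frac12S\le R\le S$ and $\mathcal TF\in\mathcal C$.*

*Proof.* The quantity $\Xi(\zeta)S_\zeta(r)$ is a sum of non-negative terms that increase with $\zeta$. Together with (2.2), this gives

$$
S_{\zeta'}(r)\le e^{\int(\zeta-\zeta')}S_\zeta(r)\qquad(\zeta'\le\zeta).\tag{3.10}
$$

Next, $S_\zeta(r)$ is the contribution to $\langle D_rF\rangle_\zeta$ from configurations with no particle within $\sigma$ of $r$. If $n$ such particles are present, (3.9) bounds $D_rF$ by $\Gamma^n$ times its value after their removal. Their positions have total weight at most $(\bar zb)^n/n!$. Summing over $n$,

$$
S_\zeta(r)\le\langle D_rF\rangle_\zeta\le e^{\Gamma\bar zb}S_\zeta(r).\tag{3.11}
$$

For $|r'-r|\le\sigma$, Eqs. (3.9)–(3.11) give

$$
S_{\zeta(1-sh_r)}(r')\le e^{\bar zb+\kappa\sigma+\Gamma\bar zb}S_\zeta(r).
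$$

Thus $\mathcal KS\le\frac12S$ by (2.4), and Lemma 2 proves the first assertion.

Combining that assertion with (3.10), we have

$$
R_{\zeta'}\le\Gamma R_\zeta\qquad\text{if }\zeta'\le\zeta\text{ and }\int(\zeta-\zeta')\le\bar z\int f.\tag{3.12}
$$

Now

$$
D_y\mathcal TF=\int_0^1ds\int\zeta\,f_y\,R_{\zeta(1-sf_y)}\,dr ,\tag{3.13}
$$

which is non-negative and bounded. Adding a further particle $y'$ multiplies $\zeta$ by $1-f_{y'}$, so (3.12) gives the first condition in (3.9). Since $|\nabla f|\le\gamma f$, Eq. (3.12) also gives

$$
|\nabla_yD_y\mathcal TF|\le\gamma\int\zeta\,f_y\,R_{\zeta(1-f_y)}\,dr\le\gamma\Gamma\,D_y\mathcal TF .
$$

This integrates to the second condition. ∎

#### 2. Force balance

For an A observable $F\in\mathcal C$, let $J(F)$ be the equilibrium mean of its rate of change when all A particles are raised together. For a B observable, define $J$ by lowering the particles instead. Equations (2.1) and (3.9) imply

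$$
|J(F)|\le\kappa\,\mathcal E(F).\tag{3.14}
$$

**Lemma 4.** *For large $L$ and every $F\in\mathcal T\mathcal C$,*

$$
J(F)-J(\mathcal TF)\ge\tfrac g4\,\mathcal E(F).\tag{3.15}
$$

*Proof.* We treat an A observable; the other case is its mirror image. Put

$$
m(x)=\langle\zeta(x)R_\zeta(x)\rangle,\qquad \bar m(x)=\langle\zeta(x)S_\zeta(x)\rangle,
$$

where the averages are over the B particles. Then $\frac12\bar m\le m\le\bar m$ and $\int\bar m=\mathcal E(F)$.

Raising all the A particles in $\langle F\rangle_\zeta$ is equivalent to raising the profile $\zeta$. This in turn amounts to raising both the B particles and the bare activity $ze^{-gx_1}\mathbf 1_{\Lambda_A}$. We may differentiate with respect to the displacement, because $R_\zeta(x)$ is continuous in $x$ and in $\zeta\in L^1$. After averaging, the result is

$$
J(F)=J(\mathcal TF)+g\int_{\Lambda_A}m+\int_{x_1=L}m-\int_{x_1=-L}m .\tag{3.16}
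$$

The bulk term is at least $\frac g2\mathcal E(F)$, and the lid term is non-negative. It remains to bound the floor term.

Let $x$ lie on the floor, and let $x'$ lie directly above it at a distance between $L/4$ and $L/2$. Throughout $\Lambda_B$ we have

$$
f_x\le e^{-c_0L}f_{x'},\qquad f_{x'}\le e^{-c_0L},
$$

for some $c_0>0$. The region $\Lambda_B$ holds at most $CV$ spheres. Multiplying a B profile by $1-sf_x$ or $1-sf_{x'}$ therefore changes every configuration weight by a factor $1+o(1)$, and likewise the function $S$ of any B observable in $\mathcal C$.

Since $F$ is the image under $\mathcal T$ of such an observable, (3.13) and Lemma 3 give $D_xF\le3e^{-c_0L}D_{x'}F$. The packing bound also gives $\zeta(x)\le2\zeta(x')$. By (3.11), $\bar m(x)\le Ce^{-c_0L}\bar m(x')$. Averaging over the height of $x'$, the floor term is at most $Ce^{-c_0L}\mathcal E(F)\le\frac g4\mathcal E(F)$. ∎

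#### 3. Proof of Theorem 1 for family III

Let $J_n=J(\mathcal T^nN)$ for $n\ge1$. By (3.14) and (3.15),

$$
J_{n+1}\le J_n-\frac g{4\kappa}|J_n| .
$$

The observables $\mathcal T^nN$ are uniformly bounded by the packing bound, so the sequence $J_n$ is bounded. A negative term would force it to diverge. Hence $0\le J_{n+1}\le\theta J_n$, where $\theta=1-g/(4\kappa)$. Using (3.15) again,

$$
\mathcal E(\mathcal T^nN)=O(\theta^n)\qquad(n\to\infty).\tag{3.17}
$$

Now let $F$ be any bounded A observable, and put $F_n=\mathcal T^nF$. Its response satisfies $|R|\le2\sup|F|$. The increments $D_yF_1$ are therefore bounded and uniformly Lipschitz in $y$, so $N\pm\epsilon F_1\in\mathcal C$ for some $\epsilon>0$.

Lemma 3 and linearity give

$$
\epsilon\,|D_xF_{n+1}|\le D_x\mathcal T^nN .
$$

Since also $|D_xF_{n+1}|\le2\sup|F|$, Eq. (3.17) yields $\mathcal D(F_n)=O(\theta^n)$. By (3.5),

$$
\operatorname{Var}F_n-\operatorname{Var}F_{n+1}=\langle\operatorname{Var}_\zeta F_n\rangle\le2\,\mathcal D(F_n)=O(\theta^n).\tag{3.18}
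$$

On A observables, $T=\mathcal T^2$ is a positive self-adjoint contraction, and the left side of (3.18) equals $\operatorname{Cov}(F,T^n(1-T)F)$. The spectrum of $T$ therefore avoids the interval $(\theta,1)$. Only constants have eigenvalue one, because each conditional resampling produces the empty configuration with probability at least $e^{-CV}$.

Let $P$ and $P'$ be the conditional expectations given $\eta$ and $\xi$, acting on observables of mean zero. We have shown that $\|PP'\|\le\sqrt\theta$. Any two orthogonal projections satisfy $\|P+P'\|\le1+\|PP'\|$. For any two-species observable, then,

$$
(1-\sqrt\theta)\operatorname{Var}F\le\langle\operatorname{Var}(F\mid\eta)\rangle+\langle\operatorname{Var}(F\mid\xi)\rangle\le2\,\mathcal D(F).
$$

Thus $\tau\le16\kappa L^2$. ∎

## IV. LOCATING THE COEXISTENCE CURVE

### A. What one configuration reveals

We next check that the walls and gravity leave bulk thermodynamics intact. Let $Z_L(\mu)$ be the partition function of an isolated cube without gravity, with $Q$ equal to the cube in family I. Let $p(\mu)=\lim L^{-d}\ln Z_L$ be the pressure. In the simulation box, let $M$ count the A particles in the central cube, and put $\hat\rho=M/V$.

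**Lemma 5.** *There is a constant $C_1$ such that, for any $\mu,\mu'\le\ln z_*$, an equilibrium configuration at $\mu$ satisfies*

$$
(\mu'-\mu)\,\hat\rho\le p(\mu')-p(\mu)+C_1/L\tag{4.1}
$$

*with probability at least $1-\exp(-L^{d-1})$.*

*Proof.* We first show that cutting a system into non-interacting rectangular pieces changes $\ln Z$ by at most $C$ times their total surface area.

In family I, and hence in family II, let $\xi_j$ and $Q_j$ be the parts of $\xi$ and $Q$ in piece $j$. Let $\vartheta(x)$ be the integral of $\omega_x$ outside the piece containing $x$. Then

$$
\Big|H_Q(\xi)-\sum_jH_{Q_j}(\xi_j)\Big|\le\sum_{x\in\xi}\vartheta(x).\tag{4.2}
$$

For the upper bound, use $H_Q(\xi)\le\sum_jH_Q(\xi_j)$, which follows from (I2), and then (I3). For the lower bound, add the pieces in order. By (I3), piece $j$ contributes at least

$$
H_{Q_j}(\xi_{\le j})-H_{Q_j}(\xi_{<j})\ge H_{Q_j}(\xi_j)-\sum_{x\in\xi_{<j}}\int_{Q_j}\omega_x .
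$$

The error in (4.2) is bracketed by multiplying the activity by $e^{\pm\vartheta}$. The function $\vartheta$ is bounded and its integral is of surface order, so (2.2) proves the claim.

In family III, cutting removes repulsion and can only increase $Z$. For the converse, exclude particles from a layer of fixed width along each cut, wide enough that $f\le\frac12$ across it and cores cannot overlap. By (2.2) this costs a surface term. Jensen's inequality bounds the remaining cost by the mean interaction between independent pieces. This is also of surface order, since all densities are at most $\bar z$.

Cutting a cube of side $LL'$ into cubes of side $L$, or of side $L'$, shows that the limit $p$ exists and that

$$
|\ln Z_L-Vp|\le CL^{d-1}.
$$

Finally, $\langle e^{(\mu'-\mu)M}\rangle$ is a ratio of two partition functions that differ only in the central cube. Cut both at $x_1=0$ and $x_1=L$. The outer pieces cancel. By (2.2), removing gravity from the cube costs $O(gL^{d+1})=O(L^{d-1})$. Hence

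$$
\langle e^{(\mu'-\mu)M}\rangle\le\exp\{V[p(\mu')-p(\mu)]+CL^{d-1}\},
$$

and Markov's inequality gives (4.1) with $C_1=C+1$. ∎

### B. The procedure

Suppose that the density $p'$ jumps from $\rho_-$ to $\rho_+$ at a point $\mu_\sigma$ in the interior of a fixed interval $I=[\mu_0,\ln z_*]$. As with the equal-weight criterion of Ref. [1], we need a rough dividing density $\rho_*$. Assume that

$$
\rho_-+\Delta\le\rho_*\le\rho_+-\Delta,\qquad\Delta>0 .
$$

> **Box 1.** Start with the interval $I$, and repeat the following $\lceil\log_2L\rceil$ times.
>
> 1. Set $\mu$ to the midpoint of the current interval.
> 2. Run from the empty box for the time given in Theorem 1, with $\delta=L^{-2}$.
> 3. If the final configuration has $\hat\rho>\rho_*$, keep the lower half of the interval. Otherwise keep the upper half.
>
> Return the final midpoint $\hat\mu$.

**Theorem 3.** *For large $L$, the following hold with probability at least $1-1/L$. Constants may also depend on $I$.*

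*(a) The estimate satisfies $|\hat\mu-\mu_\sigma|\le C/(L\Delta)$.*

*(b) Two further runs at $\hat\mu\pm2L^{-1/2}$ give $\rho_\pm$ with error $o(1)$. The error is $O(L^{-1/2})$ if $p'$ is Lipschitz on each side of $\mu_\sigma$.*

*(c) Whether or not there is a transition, $O(L^{1/2})$ runs give $p(\mu)-p(\mu_0)$ throughout $I$ with error $O(L^{-1/2})$.*

*Proof.* We use (4.1) at most $O(L^{1/2})$ times, each for a value of $\mu'$ fixed before the run. By Theorem 1, Lemma 5 and a union bound, we may assume that all these instances hold. By ideal-gas domination we may also assume that every $\hat\rho\le2z_*$.

(a) Put $\ell=C_1/(L\Delta)$. If $\mu>\mu_\sigma+\ell$, take $\mu'=\mu_\sigma$ in (4.1). Convexity of $p$ gives

$$
\hat\rho\ge\rho_+-\frac{C_1}{L(\mu-\mu_\sigma)}>\rho_* .
$$

Similarly, $\hat\rho<\rho_*$ if $\mu<\mu_\sigma-\ell$. The lower end of the interval therefore never exceeds $\mu_\sigma+\ell$, and the upper end never falls below $\mu_\sigma-\ell$. The final length is at most $|I|/L$, and $\Delta\le z_*$.

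(b) Put $s=L^{-1/2}$ and take $\mu'=\mu\pm s$. This places $\hat\rho$ between the two adjacent difference quotients of $p$, up to an error $C_1s$. By (a), for large $L$ both quotients are taken on the same side of $\mu_\sigma$, and within $4s$ of it.

(c) Use a grid of spacing $s\asymp L^{-1/2}$ covering $I$. Equation (4.1) gives

$$
s\hat\rho_k-C_1/L\le p(\mu_{k+1})-p(\mu_k)\le s\hat\rho_{k+1}+C_1/L .
$$

On summing, the two bounds differ by $O(L^{-1/2})$. Between grid points, use $0\le p'\le z_*$. ∎

At fixed $\Delta$, accuracy $\varepsilon$ in $\mu_\sigma$ thus requires $L=O(1/\varepsilon)$. The expected number of attempted moves is

$$
O\big(\varepsilon^{-(d+2)}\ln^2\varepsilon^{-1}\big)\ \text{ in family I},\qquad
O\big(\varepsilon^{-(2d+2)}\ln\varepsilon^{-1}\big)\ \text{ in families II and III}.
$$

The coexistence curve is obtained by repeating the procedure at each temperature, or each $z_B$, of interest. The points are computed independently, so errors do not accumulate and there is no need to begin near criticality.

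### C. A hard-core example with a first-order transition

To check that (2.4) does not confine us to a one-phase region, we adapt the percolation argument of Refs. [22,23]. Consider an isolated cube with $z_B=z$ and $f=\min\{1,e^{-\gamma(|r|-1)}\}$. First choose $z$ large. Then choose $\gamma\ge1$ so that $2z\int_{|r|>1}f\le1$. Finally choose $\sigma$ small enough for (2.4), with $\bar z=z+1$.

Given all positions, the species labels form a zero-field Ising ferromagnet in which particles within unit distance have the same label. The unlabelled particles have insertion rate at most $2z$. Tile the cube with cells small enough that points in neighbouring cells are within unit distance.

Suppose that $n$ specified cells are empty, and insert one particle into the central half of each, in turn. Cover the unit ball by $k$ sets of diameter at most one. By the FKG inequality for the labels, all particles within unit distance of the new point $x$ are of species A with probability at least $2^{-k}$. Each insertion therefore multiplies the weight by at least

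$$
z\,2^{-k}\prod_y t(x-y),
$$

where $t=0$ for $|r|<\sigma$, $t=1$ for $\sigma\le|r|\le1$, and $t=1-f$ beyond.

By ideal-gas domination, the factors involving the original particles have mean at least $\exp[-2zn\int(1-t)]\ge e^{-2n}$. By Jensen's inequality, the factors between new particles integrate to at least $c_1^n$, with $c_1>0$ depending only on $d$. The probability that the $n$ cells are empty is thus at most $(C_d/z)^n$, where $C_d$ also depends only on $d$.

For large $z$, the Peierls bound now shows that any two cells in the central half of the cube are joined by occupied cells with probability at least $\frac12$. Label correlations are non-negative, so $\langle(N_A-N_B)^2\rangle/V^2$ stays bounded away from zero.

If $p$ were differentiable at $\mu=\ln z$, then $N_A/V$ would converge in mean square to $p'$. By symmetry so would $N_B/V$, which is a contradiction. The density therefore jumps.

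## V. DISCUSSION AND CONCLUSIONS

We have shown that complementary walls and a field of strength $L^{-2}$ allow the plain grand canonical algorithm to relax in $O(L^2)$ sweeps, even at a first-order transition. No weight function has to be found, and no decay of correlations in the bulk phases is assumed.

An ideal multicanonical simulation, meeting no droplet barriers, performs a random walk in particle number and needs of order $V^2$ moves to pass between the phases. For family I in three dimensions, our proven equilibration cost is $O(V^{5/3}\ln V)$. For the hard-core mixtures the correlation time is $O(V^{5/3})$ moves, although our bound on the initial equilibration carries a further factor of $V$.

The periodic geometry of Ref. [1] retains two advantages. It gives access to the surface tension, and its finite-size error in $\mu_\sigma$ is expected to be exponentially small [24], whereas ours is $O(1/L)$. A periodic box of side proportional to $\ln(1/\varepsilon)$ may therefore suffice. Even so, the droplet estimate of Ref. [3] puts the cost in three dimensions at $\exp[c\ln^2(1/\varepsilon)]$, which eventually exceeds every power of $1/\varepsilon$. That estimate is heuristic, and our constants can be large, so we make no claim about the system size at which the present method becomes faster in practice.

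## VI. SUGGESTIONS FOR FURTHER STUDY

1. Extend Theorem 1 to the Lennard-Jones fluid. Force balance does not depend on the form of the potential. What is missing is an invariant cone at liquid densities.
2. Weaken condition (2.4), and allow cross interactions of strictly finite range.
3. Remove the extra factor of $V$ from the equilibration time of the hard-core mixtures.
4. Find a geometry that yields the surface tension with a comparable guarantee.
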